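# Beyond $B_0$ and $B_2$: finite bases for flat semirings and semirings of partial injections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaprynskiĭ proved that the additively idempotent semirings $B_0$ and $B_2$ are finitely based. Shao and Yue then solved the finite basis problem for finite naturally semilattice-ordered inverse semigroups. We prove a common extension of these results. It solves the finite basis problem for all finite flat semirings with $S=S^2$, and for all finite semirings of partial injections with one-sided local identities.

## 1. Introduction

An *ai-semiring* is an algebra $(S,+,\cdot)$ in which $(S,+)$ is a semilattice, $(S,\cdot)$ is a semigroup, and both distributive laws hold. As in [10], $a\le b$ means $a+b=a$. We write $\mathsf V(S)$ for the variety generated by $S$, and $S=S^2$ if every element is a product of two elements. Subgroups and idempotents always refer to multiplication.

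The partial injections of a $d$-element set form an ai-semiring $R_d$ under intersection and left-to-right composition. A *rook semiring* is a semiring embeddable in some $R_d$. For a set $I$, let $B_I$ consist of the empty map $0$ and the maps $e_{ij}=\{(i,j)\}$, $i,j\in I$. Three subsemirings of $R_2$ are
$$B_2=\{0,e_{11},e_{12},e_{21},e_{22}\},\qquad B_0=B_2\setminus\{e_{21}\},\qquad S_7=\{0,1,e_{12}\}.$$
An ai-semiring is *flat* if it has a multiplicative zero $0$ and $a+b=0$ whenever $a\ne b$. These three semirings are flat. So is $\flat(G)=G\cup\{0\}$ for a group $G$.

### Previous results

- Shaprynskiĭ proved that $B_0$ [10] and $B_2$ [11] are finitely based.
- Jackson [4] proved that, for finite $G$, the semiring $\flat(G)$ is finitely based exactly when the Sylow subgroups of $G$ are abelian. Jackson, Ren and Zhao [5] extended this to a classification of finite flat semirings with an identity element.
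- Following Gusev and Volkov [3], Shao and Yue [9] classified the finite inverse semigroups with natural meet as addition. Such a semiring is finitely based exactly when it is combinatorial and locally Clifford, or is Clifford with abelian Sylow subgroups.
- Every finite ai-semiring whose variety contains $S_7$ is nonfinitely based [12, 13].

The semiring $B_0$ is neither inverse nor a monoid, so it lies outside both classifications.

### New results

We use the following identities:
$$xy+x'y+x'y'\le xy', \tag{D}$$
$$x_1yz_1+x_2yz_2\le x_1yz_2, \tag{C}$$
$$xuy+xvy+x'uy'\le x'vy', \tag{F}$$
$$xyz\approx xy^{n+1}z. \tag{G$_n$}$$
In (F), any of $x,y,x',y'$ may be empty. We write (C\*) for the system obtained from (C) by allowing any of $x_1,x_2,z_1,z_2$ to be empty.

Both (D) and (C\*) belong to the basis of $B_0$ in [10]. Every rook semiring satisfies (D), by injectivity of $y$ (see [2]). The system (F) defines the variety generated by all flat semirings [5, Lemma 2.1].

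**Theorem A.** *Let $S$ be a finite ai-semiring satisfying at least one of the following hypotheses.*

- **(H1)** *$S=S^2$, and $S$ is flat or, more generally, satisfies* (F).
- **(H2)** *$S$ is a rook semiring, and either $a\in Sa$ for all $a\in S$, or $a\in aS$ for all $a\in S$.*
- **(H3)** *$S$ is a rook semiring, $S=S^2$, and $B_0\in\mathsf V(S)$.*

*Then $S$ is finitely based if and only if*

- **(a)** *$S$ satisfies* (C\*), *or*
- **(b)** *$S$ satisfies* (G$_n$) *for some $n\ge1$, and all nilpotent subgroups of $S$ are abelian.*

The theorem covers $B_0$, $B_2$, all finite flat monoids, and the whole finite class treated in [9] (see Section 7). It requires neither inverses nor an identity element. For example, it covers every finite cancellative category with a zero adjoined and flat addition. It also covers every subsemiring of $R_d$ that contains the identity map on the domain of each of its elements. Both directions give new cases.

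The main negative ingredient needs none of (H1)–(H3).

**Theorem B.** *Let $S$ be a finite ai-semiring satisfying* (D), *with $B_0\in\mathsf V(S)$ or $S_7\in\mathsf V(S)$. If $S$ is finitely based, then $S$ satisfies* (C).

The new case of Theorem B is that of $B_0$. The case of $S_7$ follows from [12, 13], but our proof handles both at once. For completeness, Section 4 also gives a short proof of the known finite basability of $B_0$ and $B_2$.

Apart from standard facts, we use two external theorems.

- **(E1)** If all Sylow subgroups of a finite group are abelian, then its quasi-identities have a finite basis (Ol'shanskiĭ [7]).
- **(E2)** A finite ai-semiring with a nonabelian nilpotent subgroup is nonfinitely based [5, Theorem 6.1].

## 2. Preliminaries

Elements of the free ai-semiring, called *polynomials*, are finite nonempty sets of words, written as sums. Every identity is equivalent to finitely many inequalities $\mathbf p\le\mathbf w$ with $\mathbf w$ a word. We write $S^1$ for $(S,\cdot)$ with a new identity adjoined.

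In a flat semiring, $a\le b$ means that $a=0$ or $a=b$. Distributivity gives *cancellation*: each of $ab=ac\ne0$ and $ba=ca\ne0$ implies $b=c$. We use two consequences freely.

- If $ua=a\ne0$ or $au=a\ne0$, then $u$ is idempotent.
- Distinct idempotents have product $0$, since $ef\ne0$ gives $e=ef=f$ by cancellation. Hence elements of distinct maximal subgroups have product $0$.

A flat semiring $T$ is *pointed at $m$* if $m\ne0$ and $m\in T^1aT^1$ for every $a\neq0$. The next lemma is a form of [5, Lemma 2.1].

**Lemma 1.** *Flat semirings satisfy* (F). *Every nontrivial ai-semiring satisfying* (F) *is a subdirect product of pointed flat semirings.*

*Proof.* In a flat semiring, a nonzero left side of (F) forces $u=v$. This proves the first statement.

Let $S$ satisfy (F). Fix $m\in S$ and put
$$K(a)=\{(x,y)\in S^1\times S^1: m\le xay\}.$$
Then $K(a+b)=K(a)\cap K(b)$, and the relation $K(a)=K(b)$ is a congruence. As $m$ varies, these congruences separate any distinct $a,b$: use $m=a$ or $m=b$.

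By (F), any two sets $K(a)$, $K(b)$ are equal or disjoint. So a nontrivial quotient is flat, and its zero is the class with empty $K$. The class of $m$ is nonzero. If $(x,y)\in K(a)$, then $(1,1)\in K(xay)\cap K(m)$, so $xay$ is congruent to $m$. Thus the quotient is pointed. ∎

**Lemma 2.** *Every finite ai-semiring satisfying* (F) *is a rook semiring.*

*Proof.* A finite direct product of rook semirings acts on a disjoint union, so it suffices to treat a finite flat semiring $T$. Let $a\in T$ act on $(T\setminus\{0\})\cup\{*\}$ by $x\mapsto xa$ when $xa\neq0$, and by $*\mapsto a$ when $a\notin Ta$.

By cancellation, these maps are injective and pairwise disjoint. Only $0$ acts as the empty map. The action respects products, because for $ab\ne0$ we have $uab=ab$ if and only if $ua=a$. ∎

Call a finite nonempty set $L$ of words *$r$-closed for $S$* if $\mathbf w\in L$ whenever $S$ satisfies $\mathbf p\le\mathbf w$ for a sum $\mathbf p$ of at most $r$ words of $L$. The next proof uses the syntactic semiring construction (compare [6, 8]).

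**Lemma 3.** *If $S$ is finitely based, there is an $r$ such that every $r$-closed set $L$ contains all words $\mathbf w$ for which $S$ satisfies $\sum L\le\mathbf w$.*

*Proof.* Take a finite basis of inequalities $\mathbf q\le\mathbf v$ with $\mathbf v$ a word. Let $r$ bound all the numbers $\sum_{\mathbf u\in\mathbf q}|\mathbf v|^{|\mathbf u|}$. Given an $r$-closed set $L$, define a congruence on polynomials by
$$\mathbf p\equiv\mathbf p'\quad\text{if}\quad \bigl(\alpha\mathbf p\beta\subseteq L\iff\alpha\mathbf p'\beta\subseteq L\bigr)\text{ for all possibly empty words }\alpha,\beta.$$

Let $\mathbf q\le\mathbf v$ be in the basis. Let $\varphi$ be a substitution of polynomials with $\alpha\varphi(\mathbf q)\beta\subseteq L$, and let $\mathbf w\in\varphi(\mathbf v)$. We can choose nonempty sets $\varphi'(x)\subseteq\varphi(x)$ of size at most $|\mathbf v|$ such that $\mathbf w\in\varphi'(\mathbf v)$. Then $\alpha\varphi'(\mathbf q)\beta$ consists of at most $r$ words of $L$, and $S$ satisfies $\alpha\varphi'(\mathbf q)\beta\le\alpha\mathbf w\beta$. Hence $\alpha\mathbf w\beta\in L$.

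Thus the quotient by $\equiv$ satisfies the basis. If $S$ satisfies $\sum L\le\mathbf w$, then $\sum L+\mathbf w\equiv\sum L$, and so $\mathbf w\in L$. ∎

## 3. Proof of Theorem B

Let $S$ satisfy the hypotheses and fail (C). We show that $S$ is nonfinitely based. We need two properties.

**(P1)** *If $S$ satisfies $xyz\le\mathbf w$, then $\mathbf w$ is a rearrangement of $xyz$, and $S$ satisfies $xyz\approx\mathbf w$.*

In $B_0$, evaluate $(x,y,z)$ as $(e_{12},e_{22},e_{22})$, $(e_{11},e_{12},e_{22})$ and $(e_{11},e_{11},e_{12})$, sending all other variables to $0$. This shows that $\mathbf w$ contains each of $x,y,z$ once, and nothing else. In $S_7$, use $1$ in place of $e_{11}$ and $e_{22}$. Iterating the rearrangement, which has finite order, gives $\mathbf w\le xyz$.

**(P2)** *$S$ fails both*
$$x_1y_1z+x_2y_2z\le x_1y_2z,\qquad xy_1z_1+xy_2z_2\le xy_1z_2.$$

In $B_0$, evaluate the left sides as $e_{11}e_{12}e_{22}+e_{12}e_{22}e_{22}$ and $e_{11}e_{11}e_{12}+e_{11}e_{12}e_{22}$, respectively. The same replacement as before works in $S_7$.

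Fix $r\geq1$, and put $k=r+2$ and $N=k\cdot|S|!$. Take distinct variables $a_0,\dots,a_N$, $b_0,\dots,b_{N-1}$, and $c_l,d_l$ for $l\in\mathbb Z_k$. Put
$$\mathbf p=\sum_{i=0}^{N-1}\bigl(a_ic_ib_i+a_{i+1}d_ib_i\bigr),\qquad \mathbf w_0=a_Nc_0b_0,$$
where only the subscripts of $c$ and $d$ are read modulo $k$. Summands of this shape also occur in the prism identities of [9]. There they form two cycles; here they form one path that winds many times around a cycle.

**Step 1: $S$ satisfies $\mathbf p\le\mathbf w_0$.** Fix an evaluation, denote values by the same letters, and let $m$ be the value of $\mathbf p$. Put $R(a)=\{b\in S:m\le ab\}$. By (D), two such sets that meet are equal. Write $i\sim j$ if $R(a_i)=R(a_j)$. We claim that
$$i\sim j\iff i+1\sim j+1\qquad(0\le i,j<N,\ \ i\equiv j \bmod k).\tag{1}$$

Put $c=c_i=c_j$ and $d=d_i=d_j$. The sets $R(a_ic)$ and $R(a_{i+1}d)$ both contain $b_i$, so they are equal. Since $cb_j\in R(a_j)$ and $db_j\in R(a_{j+1})$, we get
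$$i\sim j\iff b_j\in R(a_ic)\iff b_j\in R(a_{i+1}d)\iff i+1\sim j+1.$$

Two of the values $a_0,a_k,\dots,a_{|S|k}$ coincide. So $i\sim i+\delta$ for some $i$ and some $\delta=hk$ with $1\le h\le|S|$. By (1), this holds for every $0\le i\le N-\delta$. Since $\delta$ divides $N$, we obtain $0\sim N$. Hence $c_0b_0\in R(a_0)=R(a_N)$, as required.

**Step 2: an $r$-closed set.** Let $L$ be the set of words equal in $S$ to a summand of $\mathbf p$. By (P1), these words are rearrangements of summands. So $L$ is finite and $\mathbf w_0\notin L$.

To prove that $L$ is $r$-closed, suppose that $S$ satisfies $\mathbf p'\le\mathbf w$, where $\mathbf p'$ consists of at most $r$ summands of $\mathbf p$. Substitute $x$ for all $a_i$, $y$ for all $c_l,d_l$, $z$ for all $b_j$, and a fourth variable for all other variables. By (P1), $\mathbf w$ is equal in $S$ to a word $a_igb_j$ with $g\in\{c_l,d_l\}$ for some $l$. We may assume that $\mathbf w$ is this word. Put $\varepsilon=0$ if $g=c_l$, and $\varepsilon=1$ if $g=d_l$.

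Colour $a_h,c_h,d_h$ by $h,h,h+1$ modulo $k$, respectively. In each summand of $\mathbf p$, the first two letters have the same colour. Send the first and middle letters of colour $i$ to $x_1$ and $y_1$, those of other colours to $x_2$ and $y_2$, and all $b_h$ to $z$. If $i\not\equiv l+\varepsilon$, this yields the first inequality in (P2), which is impossible.

Similarly, colour $c_h,d_h,b_h$ by $h$ modulo $k$. If $j\not\equiv l$, we obtain the second inequality in (P2). Therefore
$$j\equiv l,\qquad i\equiv j+\varepsilon\pmod k.$$

Now form a graph on the letters $a_h,b_h$ by joining the first and last letters of each summand of $\mathbf p'$. Suppose that $b_j$ is outside the component of $a_i$. Send the first and last letters in that component to $x_1$ and $z_1$, the remaining ones to $x_2$ and $z_2$, and all middle letters to $y$. This yields (C), which is also impossible.

So a path of at most $r$ edges joins $a_i$ to $b_j$, and $|i-j|\le r$. As $k=r+2$, it follows that $i=j+\varepsilon$. Hence $\mathbf w$ is a summand of $\mathbf p$, and $L$ is $r$-closed.

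By Step 1, $S$ satisfies $\sum L\le\mathbf w_0$. Since $r$ was arbitrary, Lemma 3 shows that $S$ is nonfinitely based. ∎

## 4. Semirings satisfying (C\*)

**Lemma 4.** *Every subsemiring $T$ of $B_I$ lies in $\mathsf V(B_2)$. It lies in $\mathsf V(B_0)$ unless it contains a copy of $B_2$.*

*Proof.* The relation $\rho=\{(i,j):e_{ij}\in T\}$ is transitive. If $T$ contains no copy of $B_2$, then the reflexive closure of $\rho$ is a partial order.

Suppose that $\mathbf p\le\mathbf w$ fails in $T$, with $\mathbf p$ taking the value $e_{st}$. If $\mathbf w$ has a variable not in $\mathbf p$, the inequality fails in $\{0,e_{11}\}$. Otherwise the letters of $\mathbf w$ take values $e_{i_1j_1},\dots,e_{i_lj_l}$, and one of the equalities
$$s=i_1,\quad j_1=i_2,\quad\dots,\quad j_l=t$$
fails. Choose $\theta:I\to\{1,2\}$ separating the two indices concerned. In the partially ordered case, choose it order-preserving. Replacing each $e_{ij}$ by $e_{\theta(i)\theta(j)}$ refutes the inequality in $B_2$, and in $B_0$ in the ordered case. ∎

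**Proposition 5.** *A rook semiring satisfying* (C\*) *satisfies* (F). *The identities* (F) *and* (C\*) *define $\mathsf V(B_2)$, and adding $xyx\approx xy^2x$ defines $\mathsf V(B_0)$. No variety lies strictly between $\mathsf V(B_0)$ and $\mathsf V(B_2)$.*

*Proof.* In a rook semiring satisfying (C\*), let $(s,t)\in xuy\cap xvy\cap x'uy'$. Then $(s,t)\in x'uy$. Injectivity gives $sx=sx'$ and $sxu=sxv$, so $(s,t)\in x'vy'$. This proves (F).

The semiring $B_2$ satisfies (C\*). Indeed, suppose the left side is $e_{st}$ and $y=e_{ij}$. Then $x_1$ sends $s$ to $i$ and $z_2$ sends $j$ to $t$, so the right side is $e_{st}$.

Let $T$ be flat, pointed at $m$, and satisfy (C\*). Let $I$ consist of all $x\in T$ with $m\in xT^1$, together with $1$ if $m\notin Tm$. We claim that for each $a\ne0$ there is exactly one $x\in I$ with $xa\in I$.

For existence, write $m=\alpha a\beta$ with $\alpha,\beta\in T^1$. Take $x=\alpha$, unless $\alpha=1\notin I$; in that case take $x\in T$ with $xm=m$. For uniqueness, suppose that $xa\beta=m=x'a\beta'$. By (C\*), $xa\beta'=m=x'a\beta'$. If $x,x'\in T$, cancellation gives $x=x'$. If exactly one of them is $1$, then $m\in Tm$, contrary to $1\in I$.

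Put $f(a)=e_{x,xa}$ and $f(0)=0$. This map is injective by cancellation. If $f(ab)=e_{x,xab}$, then $f(a)=e_{x,xa}$ and $f(b)=e_{xa,xab}$. Conversely, $f(a)f(b)\ne0$ implies $ab\ne0$. Both additions are flat, so $f$ embeds $T$ in $B_I$.

The remaining assertions follow from Lemmas 1 and 4, since $xyx\approx xy^2x$ holds in $B_0$ and fails in $B_2$. ∎

## 5. Finite bases in case (b)

**Proposition 6.** *Let $S=S^2$ be a finite ai-semiring satisfying* (F) *and* (G$_n$), *all of whose nilpotent subgroups are abelian. Then $S$ is finitely based.*

*Proof.* We place $\mathsf V(S)$ in a finite interval of varieties whose top is finitely based.

Assume that $S$ is nontrivial. Replacing $n$ by a multiple, assume also that $n\ge2$ and that $S$ satisfies $x^{2n}\approx x^n$. By Lemma 1, $S$ is a subdirect product of finitely many pointed flat semirings $T_i=T_i^2$. In a flat semiring, a *group element* will mean a nonzero element of a subgroup. We write $H_e$ for the maximal subgroup at a nonzero idempotent $e$.

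**Step 1: the interval.** Let $G_1,\dots,G_l$ be all the groups $H_e$ in the $T_i$. There is at least one, since a finite semigroup whose only idempotent is zero is nilpotent. Put
$$\mathcal U=\mathsf V(\flat(G_1),\dots,\flat(G_l))\subseteq\mathsf V(S).$$

Each $G_j$ is a quotient of a subgroup of $S$. So $G=\prod G_j$ has abelian Sylow subgroups. By (E1), the quasivariety generated by $G$ is defined, among groups satisfying $x^n=1$, by finitely many implications
$$\mathbf u_1=1\ \&\ \cdots\ \&\ \mathbf u_h=1\ \Longrightarrow\ \mathbf v=1 .$$
We may take the $\mathbf u_i$ and $\mathbf v$ to be nonempty positive words in variables $x_1,\dots,x_k$. Following the idea of [4], translate each implication into
$$x_1^n\cdots x_k^n+\mathbf u_1+\dots+\mathbf u_h\le\mathbf v.\tag{2}$$
Let $\mathcal W$ be the finitely based variety defined by (F), (G$_n$), $x^{2n}\approx x^n$, the inequalities (2), and
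$$xy+yz\le xy^{n+1}.\tag{3}$$

In a flat semiring satisfying $x^{2n}\approx x^n$, cancellation shows that $x^n\ne0$ implies $x^{n+1}=x$. So $x_1^n\cdots x_k^n\ne0$ exactly when all $x_i$ lie in one group $H_e$, and the product is then $e$. Thus the inequalities (2) say precisely that every $H_e$ lies in the quasivariety generated by $G$.

In that case $H_e$ embeds in a power of $G$, and so $\flat(H_e)\in\mathcal U$. Indeed, a failed inequality $\mathbf p\le\mathbf w$ either has a variable occurring only in $\mathbf w$, or can be carried to a failure in some $\flat(G_j)$ by a separating homomorphism $H_e\to G_j$.

Each $T_i$ also satisfies (3). Suppose that $xy=yz\ne0$, and write $y=y_1y_2$. Apply (G$_n$) and cancellation to $xy_1y_2$ and $y_1y_2z$. Then $y_1$ and $y_2$ are group elements, and they lie in the same group because their product is nonzero. So $y^{n+1}=y$.

Hence $\mathcal U\subseteq\mathsf V(S)\subseteq\mathcal W$.

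**Step 2: reduction to small semirings.** Let $T\in\mathcal W$ be flat and pointed at $m$. Call a subsemiring *small* if it has at most eight elements.

*Claim. Every inequality $\mathbf p\le\mathbf w$ that fails in $T$ fails in $\mathcal U$ or in a small subsemiring of $T$.*

First, for $x,y,z\in T$,
$$xy\ne0\text{ and }yz\ne0\quad\Longrightarrow\quad y\text{ is a group element.}\tag{4}$$
To see this, write $m=\alpha xy\beta=\alpha'yz\beta'$ with $\alpha,\beta,\alpha',\beta'\in T^1$. If $\beta\ne1$ or $\alpha'\ne1$, use (G$_n$). Otherwise apply (3) to $(\alpha x)y=m=y(z\beta')$. In each case cancellation gives $y=y^{n+1}$.

Fix an evaluation refuting $\mathbf p\le\mathbf w$. After multiplying both sides by new variables if necessary, we may assume that every word of $\mathbf p$ has value $m$. By cancellation, $\mathbf w$ still has a different value. If $\mathbf w$ has a variable not in $\mathbf p$, the inequality fails in $\mathcal U$. So assume that all variables have nonzero values.

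Every nonzero element of $T$ occurs in some factorization $m=t_1\cdots t_j$, $j\ge1$. There are three cases.

*Case 1: $m=em=mf$ for some $e,f\in T$.* Apply (4) to $et_1\cdots t_jf$. All $t_i$ lie in $H_e$, so $T=\flat(H_e)\in\mathcal U$.

*Case 2: $m=em$ and $m\notin mT$, or the dual situation.* Here $m$ is not a group element, so $mT=\{0\}$ by (4). Put $H=H_e$. In a factorization of $m$, (4) and cancellation give $t_1,\dots,t_{j-1}\in H$ and $t_j\in Hm$. Hence $T$ is the disjoint union of $H$, $Hm$ and $\{0\}$.

Replace all values in $H$ by $e$, and all values in $Hm$ by $m$. This refutes the inequality in $\{e,m,0\}$, unless the last letter of $\mathbf w$ has its value in $Hm$ and all its other letters have values in $H$. In that case, replace each original value $hm$ by $h$ instead. Then $\mathbf p$ takes the value $e$ and $\mathbf w$ does not. So the inequality fails in $\flat(H)$.

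*Case 3: $m\notin Tm\cup mT$.* Then $mT=Tm=\{0\}$. For instance, if $mz\neq0$, then $m=\alpha mz\beta$ for some $\alpha,\beta\in T^1$. This gives $m\in mT$, directly if $\alpha=1$ and by (4) otherwise. Put
$$A=\{a:m\in aT\},\qquad B=\{b:m\in Tb\}.$$
No element of $A\cup B$ is a group element, since its identity would fix $m$ on one side. So $TA$ and $BT$ contain no nonzero element, by (4).

Every factorization of $m$ with at least two factors has the form
$$a\,h_1\cdots h_j\,b\qquad(a\in A,\ b\in B,\ j\ge0,\ \text{all }h_i\text{ group elements}).\tag{5}$$
Thus $T\setminus\{0\}$ is the disjoint union of $\{m\}$, $A$, $B$ and the groups $H_e$.

Each $a\in A$ has a unique *partner* $\bar a\in B$ with $a\bar a=m$, and $a\mapsto\bar a$ is a bijection $A\to B$. For $b\in B$, the product $ab$ is annihilated on both sides, so it is $m$ or $0$. Hence $ab=0$ unless $b=\bar a$.

For a nonzero idempotent $e$, cancellation shows that the conditions $ae\ne0$, $ae=a$, $e\bar a=\bar a$ and $e\bar a\ne0$ are equivalent. Let $A_e$ be the set of $a\in A$ satisfying them. These sets are nonempty and pairwise disjoint. The group $H_e$ acts freely on $A_e$, and $\overline{ah}=h^{-1}\bar a$.

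Partition $T\setminus\{0,m\}$ into *blocks*: the sets $A_e\cup H_e\cup\overline{A_e}$, and the pairs $\{a,\bar a\}$ with $a$ in no $A_e$. Elements of different blocks have product $0$.

Put $\tau(a)=\{a,e,\bar a\}$ if $a\in A_e$, and $\tau(a)=\{a,\bar a\}$ if $a$ is in no $A_e$. For all $a,a'\in A$, the set $\tau(a)\cup\tau(a')\cup\{m,0\}$ is a small subsemiring. To *collapse* a block onto $\tau(a)$ means to replace its elements of $A$ by $a$, its elements of $B$ by $\bar a$, and its group elements by $e$. We always choose a target containing an idempotent when one is needed. Collapsing blocks preserves all factorizations of $m$.

If $A$ is empty, then $T$ is small. Otherwise collapse all blocks onto a single $\tau(a)$. This refutes the inequality unless the original values of the letters of $\mathbf w$ have the form (5). Assume that they do, and denote them as in (5).

Let $K$ be the block of $a$. If some of these values lie outside $K$, collapse $K$ onto $\tau(a)$ and all other blocks onto one $\tau(a')$ with $a'\notin K$. Then $\mathbf p$ has value $m$ and $\mathbf w$ has value $0$.

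So assume that they all lie in $K$. Since their product is not $m$, the block $K$ contains a group $H=H_e$. Write $b=\overline{a'}$. There are two possibilities.

- Suppose $a'\notin aH$. Send $aH$ to $a$ and $H\bar a$ to $\bar a$. Send the rest of $A$ to $a'$, the rest of $B$ to $\overline{a'}$, and all group elements to $e$. In a factorization (5) of $m$, the first factor lies in the orbit $aH$ exactly when the last lies in $H\bar a$. So $\mathbf p$ keeps the value $m$, while $\mathbf w$ gets the value $0$, inside a small subsemiring.
- Suppose $a'\in aH$. Choose representatives $a_\lambda$ of the $H$-orbits in $A_e$. For $g\in H$, send each of $a_\lambda g$, $g$ and $g\bar a_\lambda$ to $g$. Send all nonzero elements outside $K$ to $e$. We have $a_\lambda g\bar a_\mu=m$ exactly when $\lambda=\mu$ and $g=e$. So $\mathbf p$ gets the value $e$ and $\mathbf w$ does not. The inequality fails in $\flat(H)\in\mathcal U$.

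This proves the claim.

**Step 3: conclusion.** By Lemma 1 and the claim, every variety between $\mathcal U$ and $\mathcal W$ is generated by $\mathcal U$ and its own members with at most eight elements. So this interval is finite.

For each variety in the interval that is not contained in $\mathsf V(S)$, choose an identity of $S$ that fails in it. These finitely many identities, together with the basis of $\mathcal W$, define $\mathsf V(S)$. ∎

## 6. Rook semirings avoiding $B_0$ and $S_7$

**Proposition 7.** *Let $S=S^2$ be a subsemiring of $R_d$ with $B_0,S_7\notin\mathsf V(S)$, and put $n=2\cdot d!$. Then $S$ satisfies* (G$_n$). *If moreover $a\in Sa$ for all $a\in S$, then $S$ satisfies* (F).

*Proof.* Idempotents of $R_d$ are partial identity maps, and every $a^n$ is idempotent.

We first show that *$h=euf$ permutes its domain whenever $u\in S$ and $e,f\in S$ are idempotents*. Otherwise there are a point $q$ and an integer $j\ge1$ such that $q'=qh^j$ is defined and lies outside the domain of $h$. Then $e$ fixes $q$ and $f$ fixes $q'$.

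The maps $e,f,h^j$ send $\{q,q'\}$ into itself where defined. So restriction to this set is a homomorphism from the subsemiring they generate into $R_2$. It sends $h^j$ to $e_{12}$, $e$ to $e_{11}$ or $1$, and $f$ to $e_{22}$ or $1$. Its image therefore contains $B_0$ or $S_7$, a contradiction.

Call a point *stable* if it is fixed by an element of $S$, or equivalently by an idempotent of $S$. We obtain the following fact.

**(∗)** *If $u\in S$ and both $q$ and $q'=qu$ are stable, then $qu^n=q$, and the same idempotents of $S$ fix $q$ and $q'$.*

Indeed, take any idempotents $e,f$ fixing $q,q'$, respectively. The map $h=euf\subseteq u$ permutes its domain and sends $q$ to $q'$. Hence $qh^n=q$. Also $q'$ lies in the domain of $e$, and $q$ lies in the range of $f$.

*Proof of* (G$_n$). Since $y^{n+1}\subseteq y$, it suffices to show that $sxy^n=sx$ whenever $sxyz$ is defined.

Each element of $S$ is a product of arbitrarily many factors. In a long product two prefixes coincide, so an idempotent factor can be inserted. We may therefore write $x=x_1ex_2$ and $z=z_1fz_2$ with $e,f$ idempotent.

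The points $sx_1$ and $sxyz_1$ are stable. By (∗), some element of $S$ sends the second back to the first. The intermediate points $sx$ and $sxy$ thus lie on a closed walk, so they are stable too. Now (∗) gives $sxy^n=sx$.

*Proof of* (F). Assume that $a\in Sa$ for all $a$. Since $a=ua$ implies $a=u^na$, every point in the domain of an element of $S$ is stable.

Let $(s,t)\in xuy\cap xvy\cap x'uy'$, and put $q=sx$ and $q'=sx'$. Injectivity gives $qu=qv$. We must show that $q'u=q'v$. The points $s,q,q'$ are stable, so by (∗) the same idempotents fix them. Let $e$ be one of these idempotents.

If $a\in S$ sends one of $q,q'$ to a stable point, then it sends both to stable points. Indeed, let the idempotent $f$ fix that image. Then $(eaf)^n$ fixes one of $q,q'$, and hence both. So $eaf$ is defined at both points.

If $qu$ is stable, apply this observation to $a=u\cap v$ to get $q'u=q'v$. If $qu$ is not stable, apply it to $a=u$ to see that $q'u$ is not stable either. Then $y$ and $y'$ are both empty. Hence $qu=t=q'u$, so $q=q'$, and again $q'u=q'v$. ∎

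## 7. Proof of Theorem A and consequences

In each of (H1)–(H3), $S$ is a rook semiring with $S=S^2$; for (H1) this uses Lemma 2. Inversion is an anti-automorphism of $R_d$, and conditions (a) and (b) are self-dual. So in (H2) we may assume that $a\in Sa$ for all $a$.

*Necessity.* Let $S$ be finitely based. If $\mathsf V(S)$ contains $B_0$ or $S_7$, then $S$ satisfies (C) by Theorem B. Writing $y=y_1y_2y_3$ and applying (C) with middle factor $y_2$ gives (C\*). So (a) holds. Otherwise (b) holds, by Proposition 7 and (E2).

*Sufficiency of* (b). Both $B_0$ and $S_7$ fail every (G$_n$), so neither lies in $\mathsf V(S)$. Hence (H1) or (H2) holds. Then $S$ satisfies (F), by hypothesis or by Proposition 7. Proposition 6 shows that $S$ is finitely based.

*Sufficiency of* (a). By Proposition 5, $S\in\mathsf V(B_2)$. If $B_0\in\mathsf V(S)$, then $\mathsf V(S)$ is $\mathsf V(B_0)$ or $\mathsf V(B_2)$, and both are finitely based.

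Suppose that $B_0\notin\mathsf V(S)$. The semiring $S_7$ fails (C): take $x_1=z_2=e_{12}$ and all other variables equal to $1$. So Proposition 7 gives (G$_n$). All subgroups of $S$ are trivial, because $B_2$ satisfies $x^2\approx x^3$. Thus (b) holds. ∎

**Corollary 8.** *Let $S$ be a rook semiring with $a\in Sa\cap aS$ for all $a$. Then $S$ is finitely based if and only if it generates $\mathsf V(B_0)$ or $\mathsf V(B_2)$, or is a union of groups with abelian Sylow subgroups.*

*Proof.* The proof above shows that $S$ is finitely based exactly when it generates one of these two varieties or satisfies (b). With local identities on both sides, (G$_n$) is equivalent to $y\approx y^{n+1}$. ∎

Every finite naturally semilattice-ordered inverse semigroup satisfies the hypothesis of Corollary 8, because its Wagner–Preston representation $a\mapsto\rho_a$ preserves meets. Indeed, suppose that $\rho_a$ and $\rho_b$ agree at $x$. Then $x^{-1}xa=x^{-1}xb$ is a common lower bound of $a$ and $b$ whose image under $\rho$ is defined at $x$. So the corollary extends the finite classification of [9].

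Here are two applications outside the inverse and monoid cases.

1. For a finite group $G$, consider the flat semiring of triples $(i,g,j)$ with $1\le i\le j\le2$ and $g\in G$, together with $0$, under Brandt multiplication. It is finitely based exactly when $G$ is trivial, in which case it is $B_0$. After deleting the triples $(2,g,2)$, it is finitely based exactly when the Sylow subgroups of $G$ are abelian.

2. Take objects $1,2,3$ with identities $e_1,e_2,e_3$, and arrows $a,a':1\to2$, $b,b':2\to3$ and $m:1\to3$. Put $ab=a'b'=m$. Let $ab'$, $a'b$ and all noncomposable products be $0$. This nine-element flat semiring contains $B_0$ and fails (C), so it is nonfinitely based. Its subgroups are trivial, and its variety omits $S_7$ because it satisfies $xyx\approx xy^2x$. Deleting $e_1$ and $e_3$ leaves a semiring that is finitely based by (b).

## 8. The hypotheses cannot be dropped

Theorem A does not classify all finite flat semirings or all rook semirings. Two examples show that its criterion fails in those larger classes.

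**Example 9: a nonfinitely based finite flat semiring satisfying (a).** Interval semirings of posets are studied in [1]. We include this example only to delimit Theorem A and claim no priority for it.

For $J=\{1\},\{1,2\},\{2,3\}$, let $P_J$ be the union of two chains with ranks $0,\dots,4$ that differ exactly at the ranks in $J$. Let $P$ be the disjoint union of these three posets, and put $S=\{e_{ij}:i<j\text{ in }P\}\cup\{0\}$. By Lemma 4, $S\in\mathsf V(B_0)$, so $S$ satisfies (a).

For $k>r$, let $Q$ be the graded poset with bottom $s$, top $t$, and middle ranks
$$\{a_1,\dots,a_k\},\qquad\{b_0,\dots,b_k\},\qquad\{c_0,\dots,c_{k-1}\},$$
where $a_i<b_{i-1}$, $a_i<b_i$ and $b_i<c_{i\bmod k}$. Assign a variable to each covering pair. Let $L$ be the set of words read along maximal chains.

An evaluation making $\sum L$ nonzero gives a rank-preserving monotone map from $Q$ to some $P_J$. Every such map identifies $b_0$ and $b_k$:

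- $P_{\{1\}}$ has only one element of rank 2;
- in $P_{\{1,2\}}$, each element of rank 1 has only one upper cover;
- in $P_{\{2,3\}}$, each element of rank 3 has only one lower cover.

So $S$ satisfies $\sum L\le\mathbf w_0$, where $\mathbf w_0\notin L$ is read along $s,a_1,b_0$ and then along $b_k,c_0,t$.

Suppose that a sum of at most $r$ words of $L$ lies below $\mathbf w$. These words use a set $E$ of covering pairs that avoids some $a_i$. Mapping $E$ by rank onto a chain, and all other variables to $0$, shows that $\mathbf w$ consists of four members of $E$ at successive ranks.

Any two vertices of equal rank are separated by a rank-preserving map to some $P_J$ that respects $E$. In rank 1, use $P_{\{1\}}$. For the pair $b_0,b_k$, use $P_{\{1,2\}}$ and cut the zigzag at $a_i$. For all other pairs, use $P_{\{2,3\}}$. Hence the four covering pairs form a chain, and $\mathbf w\in L$. So $L$ is $r$-closed, and Lemma 3 applies.

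**Example 10: a nonfinitely based rook semiring satisfying (b) and $S=S^2$.** Use the points $s,t,0,1,2,3$. For $i\in\{0,1,2,3\}$, say that the pairs $(s,i),(i,i),(i,t)$ have *index* $i$. Also allow the pair $(s,t)$, with no index. Let $S$ consist of the partial injections formed from at most two of these pairs, such that two indexed pairs always have indices of opposite parity.

This set is closed under intersection and composition. Factoring each pair through a suitable point $i$ shows that $S=S^2$. In a composite of three or more pairs, all inner pairs are loops. So $S$ satisfies (G$_1$), and its subgroups are trivial.

For odd $k>r$, let $L=\{x_lx_{l+1}:l\in\mathbb Z_k\}$. Suppose that $(\alpha,\beta)$ lies in every $x_lx_{l+1}$, with intermediate point $i_l$. Then $x_l$ contains $(\alpha,i_l)$ and $(i_{l-1},\beta)$. Parities cannot alternate around an odd cycle, so these two pairs coincide for some $l$. This forces $\alpha=\beta$, and then every $x_l$ contains this loop. Thus $S$ satisfies $\sum L\le x_0$.

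A set of at most $r$ words of $L$ omits some word, say $x_{k-1}x_0$. For any sequence $i_{-1},\dots,i_{k-1}$ of alternating parity, put $x_l=\{(s,i_l),(i_{l-1},t)\}$, and send all other variables to $0$. All the chosen words then contain $(s,t)$.

Any word containing $(s,t)$ has the form $x_lx_h$ with $i_l=i_{h-1}$. We can make any two prescribed terms of the sequence distinct. So a word that contains $(s,t)$ for all such sequences has $h=l+1$. Hence $L$ is $r$-closed, and Lemma 3 applies.

## References

1. Z. Gao, Y. Zhou, *Equational theories of interval semirings of posets*, arXiv:2610.06351.
2. V. S. Garvackiĭ, *∩-semigroups of transformations*, Theory of Semigroups and its Applications 2, Saratov (1971), 2–13 (in Russian).
3. S. V. Gusev, M. V. Volkov, *Semiring identities of finite inverse semigroups*, Semigroup Forum 106 (2023), 403–420.
4. M. Jackson, *Flat algebras and the translation of universal Horn logic to equational logic*, J. Symbolic Logic 73 (2008), 90–128.
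5. M. Jackson, M. Ren, X. Zhao, *Nonfinitely based ai-semirings with finitely based semigroup reducts*, J. Algebra 611 (2022), 211–245.
6. M. Kuřil, L. Polák, *On varieties of semilattice-ordered semigroups*, Semigroup Forum 71 (2005), 27–48.
7. A. Yu. Ol'shanskiĭ, *Conditional identities in finite groups*, Siberian Math. J. 15 (1974), 1000–1003.
8. L. Polák, *Syntactic semiring of a language*, MFCS 2001, Lecture Notes in Comput. Sci. 2136, 611–620.
9. X. Shao, M. Yue, *Finite bases for Brandt semirings and naturally semilattice-ordered inverse semigroups*, arXiv:2610.12014.
10. V. Yu. Shaprynskiĭ, *Semiring identities in the semigroup $B_0$*, Semigroup Forum 109 (2024), 693–705.
11. V. Yu. Shaprynskiĭ, *Semiring identities in the semigroup $B_2$*, arXiv:2604.01706.
12. L. Wang, Q. Yin, A. Wang, *The strong nonfinite basis property of $S_7$*, arXiv:2610.13980.
13. M. Yue, X. Shao, *Strong nonfinite basability of the three-element flat semiring $S_7$*, arXiv:2610.14068.
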